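\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\rk}{{\rm rk}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\End}{{\mathcal E}nd\,}
\newcommand{\Ocal}{{\mathcal O}}
\newcommand{\Acal}{{\mathcal A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }

\begin{document}

\title{Restriction of Spherical Bundles to Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}
By the effective restriction theorems of Bogomolov \cite{Bog} and Langer \cite{Lan}, a stable bundle on a surface remains stable on every smooth curve of sufficiently large degree. Feyzbakhsh \cite{Fey} and Kopper \cite{Kop} obtained further bounds of this kind from Bridgeland stability. All of these are sufficient conditions, and they leave open on which curves a given bundle is actually stable. In this paper we answer that question for the spherical bundles on a K3 surface of Picard number one.

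Let $V$ be such a bundle and $C$ a curve on the surface. We show that $V|_C$ is stable as soon as it is simple, and that this happens exactly when
$$H^1(\End V\otimes\Ocal(-C))=0\, .$$
Thus stability is detected by the vanishing of one cohomology group, as in Faltings' criterion \cite{Fal} for semistability, but no auxiliary bundle has to be chosen. In particular it does not depend on the member of $|C|$, which may even be reducible or nonreduced. We also translate the condition into finitely many inequalities for the slope of $V$.

For a spherical bundle of rank $r$, the bounds quoted above ask for a degree which grows like $r^2$. The optimal bound turns out to grow like $\sqrt r$: {\em on a curve of genus $g\geq 6$ every spherical bundle of rank less than $g$ is stable, and some spherical bundle of rank $g$ is not.} The closest earlier results concern Lazarsfeld--Mukai bundles, whose restrictions were studied by Aprodu, Farkas and Ortega \cite{AFO} and by Feyzbakhsh \cite{Fey}. The way we pass from Bridgeland stability to stability on $C$ is due to Feyzbakhsh. Our main contribution is the converse, which shows that for spherical bundles her method loses nothing.

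Section \ref{SDEF} introduces the numerical condition and gives three examples. The restriction theorem and the plan of its proof are in section \ref{SMAIN}, and the proof itself is in section \ref{SPROOF}. In the last section we deduce the bound on the rank and describe all slopes with stable restriction. For a double plane this description reproduces the exceptional slopes of Dr\'ezet and Le Potier \cite{DLP}.

We work over the complex numbers. The arguments need both the rigidity of $V$ and the assumption on the Picard number, and nothing is claimed without them.

\section{Obstructions for spherical bundles}\label{SDEF}
\subsection{Definitions}
Let $X$ be a K3 surface with $\Pic(X)=\ZZ H$, where $H$ is ample and $H^2=2n$. We fix an integer $d\geq1$. The curves in $|dH|$ have arithmetic genus
$$g=nd^2+1\, .$$
The Mukai vector of $E\in D^b(X)$ is written $v(E)=(r,k,s)$, where $r=\rk(E)$, $c_1(E)=kH$ and $s=r+{\rm ch}_2(E)$. For $r\neq0$ we put $\mu(E)=k/r$. The Riemann--Roch formula reads $\chi(E,E')=rs'+r's-2nkk'$.

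A pure one-dimensional sheaf $F$ has $v(F)=(0,k,\chi(F))$ with $k>0$. It is {\em stable} if every proper nonzero subsheaf has a smaller value of $\chi/k$. For a vector bundle on a smooth curve this is the usual notion. Stable sheaves are simple.

An object $E$ is {\em spherical} if $\Ext^*(E,E)=\CC\oplus\CC[-2]$. In this case $rs=nk^2+1$. Hence $r$ is nonzero and prime to $nk$, and for two spherical objects we have
\begin{equation}\label{CHI}
\chi(E,E')=rr'\left(n\big(\mu(E)-\mu(E')\big)^2+\frac1{r^2}+\frac1{r'^2}\right).
\end{equation}
So $\chi(E,E')$ is nonzero and has the sign of $rr'$.

We use the following facts, due to Mukai (\cite{Muk} \S3) and Kuleshov \cite{Kul}. Every spherical sheaf on $X$ is a slope stable vector bundle. For every solution of $rs=nk^2+1$ with $r>0$ there is exactly one slope stable sheaf with Mukai vector $(r,k,s)$, and it is spherical. In particular a spherical bundle is determined by its slope.

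We abbreviate $q(\eps)=n\,\eps\,(d-\eps)$.

\head{Definition:} Let $V$ and $W$ be spherical bundles of ranks $r$ and $\rho$, and let $\eps=|\mu(V)-\mu(W)|$. We say that $W$ {\em obstructs} $V$ (in degree $d$) if
\begin{equation}\label{OBS}
0<\eps<d\qquad\mbox{and}\qquad q(\eps)\leq\frac1{\rho^2}-\frac1{r^2}\, .
\end{equation}
If there is no such $W$, then $V$ is called {\em unobstructed}.

\medskip
The inequalities force $\rho<r$, so only finitely many $W$ can obstruct $V$. A twist of $W$ by $\pm dH$ moves $\mu(W)$ to the other side of $\mu(V)$ and replaces $\eps$ by $d-\eps$. For an obstructed $V$ we may therefore arrange either that $\mu(W)<\mu(V)$, or that $\eps\leq d/2$.

For any two spherical bundles the number $j=r\rho\,\eps$ is an integer. By (\ref{CHI}),
\begin{equation}\label{INT}
m:=r\rho\left(\frac1{r^2}+\frac1{\rho^2}-q(\eps)\right)=\chi(V,W)-ndj
\end{equation}
is an integer as well. The second inequality in (\ref{OBS}) says that $m\geq2\rho/r$.

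\subsection{Examples}\label{EX}

\head{A bundle of rank $g$.} Let $v(V)=(g,d,1)$. For $W=\Ocal_X$ we have $\eps=d/g$ and $q(\eps)=(g-1)^2/g^2\leq1-1/g^2$. Hence $V$ is obstructed.

\head{Curves of genus at most five.} Suppose that $nd^2\leq4$, so that $q\leq1$ everywhere. Let $V$ have rank $r\geq2$ and take $W=\Ocal_X(\lfloor\mu(V)\rfloor)$. Then $0<\eps<1$ and $m\geq1/r$. Since $m$ is an integer, $m\geq1\geq2/r$. So only line bundles are unobstructed.

\head{Rank two.} Here $n$ is odd and $\mu(V)\in\frac12+\ZZ$. Only line bundles can obstruct, and the smallest value of $q(\eps)$ which they give is $q(\frac12)=n(2d-1)/4$. Hence $V$ is obstructed exactly when $n(2d-1)\leq3$, that is for $(n,d)=(1,1)$, $(1,2)$ and $(3,1)$.

\section{The restriction theorem}\label{SMAIN}

\begin{theorem}\label{MAIN}
For a spherical bundle $V$ on $X$ and an integer $d\geq1$ the following are equivalent:
\begin{enumerate}
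\item $V|_C$ is stable for every $C\in|dH|$;
\item $V|_C$ is simple for some $C\in|dH|$;
\item $\Ext^1(V,V(-d))=0$;
\item $V$ is unobstructed in degree $d$.
\end{enumerate}
If they hold for $d$, then they hold for $d+1$.
\end{theorem}

Clearly (1) implies (2). Since $H^0(\End V(-d))=0$ and $H^1(\End V)=0$, every $C\in|dH|$ gives an exact sequence
\begin{equation}\label{SIMPLE}
0\to\CC\to\Hom(V|_C,V|_C)\to\Ext^1(V,V(-d))\to0\, .
\end{equation}
So (2) and (3) are equivalent.

For the last assertion, let $W$ obstruct $V$ in degree $d+1$, with $\eps\leq(d+1)/2$. Then $n\eps(d+1-\eps)<1$, which excludes $\eps=d=1$. Hence $\eps<d$, and $W$ obstructs $V$ in degree $d$ too.

It remains to prove (4) $\Rightarrow$ (1) and (3) $\Rightarrow$ (4). The sheaf $V|_C$ is an extension of
$$V'=V(-d)[1]$$
by $V$. We study these two objects along a ray of stability conditions $\sigma_t$, $t\geq t_0$, on which their slopes agree only at $t_0$.

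\begin{description}
\item[Boundary cases] (see \S\ref{P1})

Equality in (\ref{OBS}), or $\eps=d/2$, can occur only in rank two. The obstructed bundles of rank two are treated directly.

\item[Obstructions are destabilizing objects] (see \S\ref{P2})

The stability of $V$ and $V'$ at $\sigma_t$ is decided by the bundles which obstruct $V$.

\item[Unobstructed bundles have stable restrictions] (see \S\ref{P3})

Without an obstruction, $V$ and $V'$ are the stable factors of $V|_C$ at $t_0$. Neither of them is a subsheaf of $V|_C$.

\item[An obstruction gives an endomorphism] (see \S\ref{P4})

Otherwise we take the largest $t$ at which one of the two objects fails to be stable. There the sign of (\ref{CHI}) produces a nonzero morphism $V\to V'$.
\end{description}

\section{Proof of the restriction theorem}\label{SPROOF}
Throughout this section $r$ is the rank of $V$.

\subsection{Boundary cases}\label{P1}

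\begin{lemma}\label{STRICT}
Suppose that $r\geq3$ and that $W$ obstructs $V$. Then $\eps\neq d/2$ and $q(\eps)<\rho^{-2}-r^{-2}$.
\end{lemma}
\begin{proof}
If $\eps=d/2$, then $nd^2/4<\rho^{-2}$. This gives $\rho=d=1$, so $\mu(V)\in\frac12+\ZZ$ and $r=2$.

If $q(\eps)=\rho^{-2}-r^{-2}$, then $m=2\rho/r$ is an integer, so $r=2\rho$. Now $i=r\eps$ is an integer with $0<i<dr$, and the equality becomes $n\,i\,(dr-i)=3$. Thus $dr$ is $2$ or $4$. Since $r\geq3$ we get $r=4$ and $n=1$. But $4$ does not divide any number of the form $k^2+1$.
\end{proof}

\begin{lemma}\label{TWO}
If $r=2$ and $V$ is obstructed, then $\Ext^1(V,V(-d))\neq0$.
\end{lemma}
\begin{proof}
We may assume $c_1(V)=H$. The possible pairs $(n,d)$ are listed in \S\ref{EX}. We use the projective models of $X$ from \cite{SD}.

\head{Case 1:} $n=1$ and $d\leq2$.

The system $|H|$ defines a double cover $f:X\to\PP^2$ with $f_*\Ocal_X=\Ocal\oplus\Ocal(-3)$. Let $T$ be the tangent bundle of $\PP^2$. Then $f^*T(-1)$ has Mukai vector $(2,1,1)$. It is slope stable because $H^0(f^*T(-2))=H^0(T(-2))\oplus H^0(T(-5))=0$. Hence it is $V$. On a line or a smooth conic $D$ the bundle $T$ splits. So $V$ is not simple on $f^{-1}(D)$, and (\ref{SIMPLE}) applies.

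\head{Case 2:} $n=3$ and $d=1$.

Now $X\subset\PP^4$ is the intersection of a quadric $Q$ and a cubic. A singular quadric would contain a plane, and $X$ would contain a curve of degree three. So $Q$ is smooth, and we view it as the Grassmannian of Lagrangian planes in $\CC^4$. The tautological sequence restricts to
$$0\to U\to\Ocal_X^{\oplus4}\to U^\vee\to0\, ,\qquad U\cong U^\vee(-1)\, ,\qquad v(U^\vee)=(2,1,2)\, .$$
The Lagrangian planes through a nonzero vector form a line in $Q$, so $H^0(X,U)=0$. Consequently $U^\vee$ is slope stable, hence equal to $V$, and the sequence does not split.
\end{proof}

\subsection{Obstructions are destabilizing objects}\label{P2}
Put $\beta=\mu(V)-d/2$. Let $\Acal\subset D^b(X)$ be the usual tilted heart. Its objects have cohomology only in degrees $-1$ and $0$. The sheaf ${\mathcal H}^{-1}$ is torsion free with Harder--Narasimhan slopes $\leq\beta$, and the torsion free part of ${\mathcal H}^0$ has Harder--Narasimhan slopes $>\beta$.

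For $t>0$ put $z=\beta+i\sqrt{t/n}$, and let $Z_t(E)=-s+2nkz-n\,\rk(E)\,z^2$, where $v(E)=(\rk(E),k,s)$. Phases in $\Acal$ are ordered in the same way as the slopes
$$\nu_t(E)=\frac{s-2n\beta k+\rk(E)(n\beta^2-t)}{k-\beta\,\rk(E)}\in\RR\cup\{+\infty\}\, .$$
We need two known results.

\begin{itemize}
\item[(A)] (\cite{Bri}, Lemma 6.2 and Propositions 7.1 and 11.2) Suppose that $Z_t(W)\notin\RR_{\leq0}$ for all spherical sheaves $W$. Equivalently, $t>\rk(W)^{-2}$ whenever $\mu(W)=\beta$. Then $\sigma_t=(Z_t,\Acal)$ is a locally finite stability condition.
\item[(B)] (\cite{HMS}, Proposition 2.9) All stable factors of a spherical object, that is, the Jordan--H\"older factors of its Harder--Narasimhan factors, are spherical.
\end{itemize}
For $A,B\in\Acal$, Serre duality gives
\begin{equation}\label{EULER}
\chi(A,B)=\dim\Hom(A,B)-\dim\Ext^1(A,B)+\dim\Hom(B,A)\, .
\end{equation}
The same formula holds for two sheaves.

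For a spherical bundle $E$ we set
$$x(E)=\mu(E)-\beta\, ,\qquad \tau(E)=n\,x(E)^2+\rk(E)^{-2}\, ,\qquad \lambda_t(E)=\frac{\tau(E)-t}{|x(E)|}\, ,$$
the last one only if $x(E)\neq0$. If $x(E)>0$, then $\tilde E:=E$ lies in $\Acal$ and $\nu_t(\tilde E)=\lambda_t(E)$. If $x(E)<0$, then $\tilde E:=E[1]$ lies in $\Acal$ and $\nu_t(\tilde E)=-\lambda_t(E)$. We say that a spherical bundle $W$ is {\em inside} $E$ if $\mu(W)$ lies strictly between $\beta$ and $\mu(E)$.

It is well known that the walls of a spherical object come from spherical classes (see \cite{BM} \S6). The next lemma is the form of this fact that we need.

\begin{lemma}\label{TEST}
Assume that the hypothesis of {\rm(A)} holds for $t$. Let $E$ be a spherical bundle with $x(E)\neq0$.

{\rm(i)} $\tilde E$ is $\sigma_t$-stable if and only if $\lambda_t(W)<\lambda_t(E)$ for all $W$ inside $E$.

{\rm(ii)} $\tilde E$ is $\sigma_t$-semistable if $\lambda_t(W)\leq\lambda_t(E)$ for all $W$ inside $E$.
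\end{lemma}
\begin{proof}
{\bf Step 1:} If $\tilde E$ is not stable, then there is a $W$ inside $E$ such that $\tilde W$ is stable and $\lambda_t(W)\geq\lambda_t(E)$. If $\tilde E$ is not semistable, the inequality can be taken strict.

Let $x(E)>0$. The first stable factor $W$ of $E$ is a proper subobject with $\nu_t(W)\geq\nu_t(E)$, and with strict inequality if $E$ is not semistable. A subobject of a sheaf in $\Acal$ is a sheaf. By (B), $W$ is a spherical bundle, and $x(W)>0$. The map $W\to E$ is neither zero nor an isomorphism. Both bundles are slope stable, so $\mu(W)<\mu(E)$.

Let $x(E)<0$. The last stable factor of $E[1]$ is a proper quotient, so its cohomology in degree zero vanishes. By (B) it is $W[1]$ for a spherical bundle $W$ with $x(W)\leq0$. We have $\nu_t(W[1])\leq\nu_t(E[1])<\infty$, with strict inequality if $E[1]$ is not semistable. In particular $x(W)\neq0$. The map $E\to W$ shows that $\mu(E)<\mu(W)$.

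This proves (ii) and one half of (i).

\head{Step 2:} If $\lambda_t(W)\geq\lambda_t(E)$ for some $W$ inside $E$, then $\tilde E$ is not stable.

Applying step 1 to $W$, we may assume that $\tilde W$ is stable. By (\ref{CHI}) and (\ref{EULER}) there is a nonzero map between the bundles $W$ and $E$. It goes from the smaller slope $\mu$ to the larger one. For $x(E)>0$ we obtain $\tilde W\to\tilde E$ with $\nu_t(\tilde W)\geq\nu_t(\tilde E)$. For $x(E)<0$ we obtain $\tilde E\to\tilde W$ with $\nu_t(\tilde E)\geq\nu_t(\tilde W)$. Neither is possible for nonisomorphic stable objects.
\end{proof}

We apply this to $V$ and $V(-d)$, for which $x=d/2$ and $x=-d/2$. Put
$$t_0=\tau(V)=\tau(V(-d))=\frac{nd^2}4+\frac1{r^2}\, .$$
Then $\lambda_t(V)=\lambda_t(V(-d))=2(t_0-t)/d$, and so
\begin{equation}\label{SLOPES}
\nu_t(V)=-\frac{2(t-t_0)}d\, ,\qquad\nu_t(V')=\frac{2(t-t_0)}d\, .
\end{equation}
Let $\Sigma$ be the set of spherical bundles $W$ with $|x(W)|<d/2$. For $W\in\Sigma$ we have $x(W)=d/2-\eps$, hence
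\begin{equation}\label{TAU}
\tau(W)-t_0=\rho^{-2}-r^{-2}-q(\eps)\, .
\end{equation}
Thus $W\in\Sigma$ obstructs $V$ if and only if $\tau(W)\geq t_0$.

Assume from now on that $V$ is unobstructed or that $r\geq3$. Then a bundle with $x(W)=0$ does not obstruct $V$, in the second case by lemma \ref{STRICT}. By (\ref{TAU}) such a bundle satisfies $\rho^{-2}<t_0$. So the hypothesis of (A) holds for all $t\geq t_0$.

The other members of $\Sigma$ are exactly the bundles inside $V$ or inside $V(-d)$. For each of them
\begin{equation}\label{FW}
f_W(t):=\lambda_t(W)-\lambda_t(V)=\frac{\tau(W)-t_0}{|x(W)|}-(t-t_0)\left(\frac1{|x(W)|}-\frac2d\right)
\end{equation}
is a strictly decreasing affine function of $t$. By lemma \ref{TEST}, for $t\geq t_0$ the objects $V$ and $V'$ are both $\sigma_t$-stable if and only if all $f_W(t)$ are negative. They are both $\sigma_t$-semistable if no $f_W(t)$ is positive.

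\subsection{Unobstructed bundles have stable restrictions}\label{P3}
{\bf Proof of (4) $\Rightarrow$ (1).} We follow the argument of \cite{Fey}. If $V$ is unobstructed, then all $f_W(t_0)$ are negative. So $V$ and $V'$ are $\sigma_{t_0}$-stable, of slope zero by (\ref{SLOPES}). Any $C\in|dH|$ gives an exact sequence
$$0\to V\to V|_C\to V'\to0$$
in $\Acal$. Hence $V|_C$ is $\sigma_{t_0}$-semistable, with Jordan--H\"older factors $V$ and $V'$.

Let $F$ be a proper nonzero subsheaf of the pure sheaf $V|_C$. All torsion sheaves lie in $\Acal$, so $F$ is a proper subobject in $\Acal$, and $\nu_{t_0}(F)\leq0$. In case of equality $F$ would be isomorphic to one of the two Jordan--H\"older factors. This is impossible because $F$ has rank zero on $X$. For a one-dimensional sheaf we have $\nu_{t_0}=\chi/k-2n\beta$. Therefore $V|_C$ is stable. \qed

\subsection{An obstruction gives an endomorphism}\label{P4}

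\begin{lemma}\label{SIGN}
Let $E\in\Acal$ be spherical, and $\sigma_t$-semistable but not stable. Let $A$ be a stable subobject and $B$ a stable quotient of $E$, both of the same slope $\nu_t$ as $E$. Then $A$ and $B$ are spherical, and their ranks have opposite signs.
\end{lemma}
\begin{proof}
They are spherical by (B). An isomorphism $B\cong A$ would give an endomorphism $E\to B\cong A\to E$ which is neither zero nor invertible. So $A$ and $B$ are nonisomorphic stable objects of equal slope, and there is no nonzero map between them. By (\ref{EULER}) we have $\chi(A,B)\leq0$. Now use (\ref{CHI}).
\end{proof}

\noindent{\bf Proof of (3) $\Rightarrow$ (4).} Let $V$ be obstructed. We have to find a nonzero element of $\Ext^1(V,V(-d))=\Hom(V,V')$. By lemma \ref{TWO} we may assume $r\geq3$.

The set of $W\in\Sigma$ which obstruct $V$ is finite and not empty. For these $f_W(t_0)>0$, by lemma \ref{STRICT} and (\ref{TAU}). Let $t_1>t_0$ be the largest zero of these finitely many functions. All other $f_W$ are negative for $t\geq t_0$. So no $f_W(t_1)$ is positive and at least one vanishes. Consequently {\em both} $V$ and $V'$ are $\sigma_{t_1}$-semistable, and at least one of them is not stable. We write $\nu=\nu_{t_1}$. By (\ref{SLOPES}) we have $\nu(V)<\nu(V')$.

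\head{Case 1:} $V$ is not stable.

Choose $A\subset V$ and $V\to B$ as in lemma \ref{SIGN}. The subobject $A$ is a sheaf, so its rank is positive. Hence $B$ has negative rank, and so has $V'$. By (\ref{CHI}) we get $\chi(B,V')>0$. On the other hand $\Hom(V',B)=0$, because both objects are semistable and $\nu(V')>\nu(V)=\nu(B)$. By (\ref{EULER}) there is a nonzero map $B\to V'$. Its composition with the epimorphism $V\to B$ is nonzero.

\head{Case 2:} $V'$ is not stable.

Choose $A\subset V'$ and $V'\to B$ as in lemma \ref{SIGN}. The quotient $B$ is a shifted sheaf, so its rank is negative. Hence $A$ has positive rank and $\chi(V,A)>0$. Since $\nu(A)=\nu(V')>\nu(V)$, we have $\Hom(A,V)=0$. So there is a nonzero map $V\to A$. Its composition with the monomorphism $A\to V'$ is nonzero.

\medskip
This completes the proof of theorem \ref{MAIN}. \qed

\head{Remark:} Let $V$ be obstructed, $v(V)=(r,k,s)$, and let $C$ be smooth. The degree of $V|_C$ is $2ndk$. If $r$ is prime to $2d$, then rank and degree are coprime, so $V|_C$ is not even semistable. For other $r$ the restriction can be strictly semistable, as it is for $d=2$ in case 1 of lemma \ref{TWO}. We do not classify these cases.

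\section{Rank and genus}\label{SRANK}
By theorem \ref{MAIN} and \S\ref{EX}, no spherical bundle of rank at least two is stable on a curve of genus $g\leq5$. From now on we assume $g\geq6$, that is, $nd^2\geq5$.

\begin{theorem}\label{RANK}
Every spherical bundle of rank less than $g$ is stable on every curve in $|dH|$. The spherical bundle with Mukai vector $(g,d,1)$ is stable on none of them.
\end{theorem}
\begin{proof}
The second assertion follows from the first example in \S\ref{EX}. For the first, put $N=nd^2\geq5$. Suppose that $W$ obstructs $V$, with $\eps\leq d/2$ and $r\leq N$.

Let $h=\chi(V,W)$ and $\rho'=h\rho-r$. By (\ref{CHI}) we have
$$r\rho'=nj^2+\rho^2\, .$$
Moreover $nj^2=r^2\rho^2n\eps^2\leq r^2\rho^2q(\eps)\leq r^2-\rho^2$. Hence $1\leq\rho'\leq r$. The integer $m$ in (\ref{INT}) is positive, so
\begin{equation}\label{LIN}
r+\rho'-\rho=(h-1)\rho\geq ndj\rho\, .
\end{equation}
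From $(nj^2-1)(\rho^2-1)\geq0$ we get $nj^2\rho^2\geq r\rho'-1$. Squaring (\ref{LIN}) therefore gives
\begin{equation}\label{QUAD}
(r+\rho'-\rho)^2\geq N(r\rho'-1)\, .
\end{equation}

\head{Case 1:} $\rho'=1$ and $\rho=1$.

Then $r=nj^2+1\leq N$, so $j<d$. By (\ref{LIN}) we have $nj(d-j)\leq1$. This forces $n=1$ and $d=2$, contrary to $N\geq5$.

\head{Case 2:} $\rho'=1$ and $\rho\geq2$.

Then (\ref{QUAD}) gives $(r-1)^2\geq N(r-1)$, so $r>N$.

\head{Case 3:} $\rho'\geq2$.

Since $\rho'\leq r$, the left side of (\ref{QUAD}) is at most
$$(r+\rho'-1)^2\leq r^2+3r(\rho'-1)\, .$$
Since $N\geq r$ and $N\geq5$, the right side is
$$N(r-1)+Nr(\rho'-1)\geq r(r-1)+5r(\rho'-1)\geq r^2+4r(\rho'-1)\, .$$
So each case leads to a contradiction.
\end{proof}

Many bundles of higher rank are stable on $|dH|$ too. To describe them, note that $q$ increases on $[0,d/2]$ and that $q(d/2)>1$. For a spherical bundle $W$ let $\xi_W\in(0,d/2)$ be the solution of $q(\xi_W)=\rk(W)^{-2}$, and put
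$$I_W=[\,\mu(W)-\xi_W,\ \mu(W)+\xi_W\,]\, .$$

\begin{theorem}\label{INTERVALS}
Consider the spherical bundles $V$ which are stable on the curves of $|dH|$. Their intervals $I_V$ are pairwise disjoint, and every interval $I_W$ is contained in one of them. Their ranks are unbounded.
\end{theorem}
\begin{proof}
By theorem \ref{MAIN} these are the unobstructed bundles. We use the identity $q(a+b)=q(a)+q(b)-2nab$.

\head{Step 1:} Every interval lies in the interval of an unobstructed bundle.

Let $W$ obstruct $V$ with $\eps\leq d/2$. For $0\leq\eta\leq\xi_V$ we have
$$q(\eps+\eta)\leq q(\eps)+r^{-2}\leq\rho^{-2}<q(d/2)\, .$$
So $\eps+\eta$ never reaches $d/2$, and $\eps+\xi_V\leq\xi_W$. Thus $I_V\subset I_W$. Since $\rho<r$, the claim follows by induction on the rank.

\head{Step 2:} The intervals of two different unobstructed bundles $V$ and $W$ are disjoint.

Let $\rho\leq r$ and suppose that $\eps\leq\xi_V+\xi_W$. Then $0<\eps<d$. Writing $\eps=a+b$ with $0<a\leq\xi_V$ and $0<b\leq\xi_W$, we find $q(\eps)<r^{-2}+\rho^{-2}$. So $m\geq1$. Since $W$ does not obstruct $V$, we also have $m<2\rho/r\leq2$. Hence $m=1$ and $r<2\rho$, and therefore
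$$r\rho\,q(\eps)=\frac r\rho+\frac\rho r-1<\frac32\, .$$
But $r\rho\,\eps$ and $r\rho(d-\eps)$ are positive integers, so $r\rho\,q(\eps)\geq n\max(\eps,d-\eps)\geq nd/2$. This is a contradiction, because $nd^2\geq5$ implies $nd\geq3$.

\head{Step 3:} The slopes of spherical bundles are dense in $\RR$.

Let $b$ and $e>0$ be integers with $\gcd(e,nb)=1$. Choose integers $a$ and $c$ with $ae-nbc=1$. Then $(r,k,s)=(e^2+nc^2,\ ac+be,\ a^2+nb^2)$ satisfies $rs=nk^2+1$, and $|k/r-b/e|=|c|/(re)\leq1/e$. Taking for $e$ a large prime, we can approximate any real number.

\head{Step 4:} The ranks are unbounded.

Otherwise the intervals of the unobstructed bundles would form a locally finite family of disjoint compact intervals. Their union would be closed, and dense by steps 1 and 3. This contradicts the connectedness of $\RR$.
\end{proof}

For $n=1$ and $d=3$ the equation $q(\xi)=\rk^{-2}$ is the one which defines the intervals of Dr\'ezet and Le Potier. The last statement explains this coincidence.

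\begin{corollary}
Let $n=1$ and let $f:X\to\PP^2$ be the double cover given by $|H|$. A spherical bundle on $X$ is stable on the curves of $|3H|$ if and only if it is the pullback of an exceptional bundle.
\end{corollary}
\begin{proof}
Let $E$ be exceptional, so that $H^*(\End E)=\CC$. We have
$$H^*(\End f^*E(-l))=H^*(\End E(-l))\oplus H^*(\End E(-l-3))\, .$$
For $l=0$, Serre duality shows that $f^*E$ is spherical and that $H^1(\End E(-3))=0$.

The last vanishing implies that $E$ is simple on a smooth cubic $D$. Simple bundles on an elliptic curve are stable, so $H^1(\End E(3)|_D)=0$. Together with $H^1(\End E)=0$ this gives $H^1(\End E(3))=0$, and dually $H^1(\End E(-6))=0$. So $f^*E$ satisfies condition (3) of theorem \ref{MAIN} for $d=3$.

Conversely, by Dr\'ezet's theorem (\cite{Dre}, Th\'eor\`eme 1) every rational number lies in $I_{f^*E}$ for some exceptional bundle $E$. By the disjointness in theorem \ref{INTERVALS}, there are no other unobstructed bundles.
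\end{proof}

\end{document}
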